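# The Exact Price of Lagrangian Relaxation for Partial Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lagrangian Multiplier Preserving (LMP) $\alpha$-approximation for a covering problem gives a $(\frac43\alpha+\epsilon)$-approximation for its partial version. Mestre showed that no algorithm confined to the sets returned by the LMP algorithm does better. We determine what an unrestricted polynomial time algorithm can achieve.

The answer is an explicit function $\rho(\alpha)$. It equals $\frac43\alpha$ up to $\alpha=3\ln2$, is strictly smaller beyond that point, and is always less than $\alpha+1$. We give an algorithm of cost $(\rho(\alpha)+\epsilon)\mathrm{OPT}+c_{\max}$. For every $\alpha$ we show that the factor cannot be improved unless NP has subexponential time algorithms.

As a consequence, every partial covering problem has an approximation threshold within an additive 1 of its best LMP factor. The threshold of Partial Totally Unimodular Cover is exactly $\frac43$.

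## 1. Introduction

Lagrangian relaxation turns an algorithm for a problem with penalties into an algorithm for the same problem with a hard quota. The approximation factor usually suffers in the process. This paper determines by how much in the case of Partial Cover.

An instance consists of a collection $\mathcal S$ of subsets of a universe $U$, nonnegative costs $c$ on the sets, nonnegative profits $p$ on the elements, and a target $P$. We want a cheapest subcollection whose union has profit at least $P$. In the prize-collecting version there is no target, and each uncovered element incurs a penalty.

Könemann, Parekh and Segev [21] showed that an $\alpha$-LMP algorithm for the prize-collecting version yields a $(\frac43\alpha+\epsilon)$-approximation. Mestre [24] proved a matching lower bound for algorithms that call the LMP algorithm with penalties $\lambda p$ and use only the sets it returns. This leaves open whether the loss belongs to the problem or to the restriction on the algorithm. We show that for small $\alpha$ all of the loss is unavoidable. For large $\alpha$ it can be reduced to an additive term below 1.

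### 1.1. Related Work

The LMP method was popularized by Jain and Vazirani [18] for $k$-Median. There the loss was eventually removed by opening up one particular LMP algorithm [11], and a recent preprint reaches the threshold $1+2/e$ [25]. Mestre [24] removed the loss for totally balanced matrices by opening up Kolen's algorithm, and asked how well the totally unimodular case can be approximated. That case contains Partial Vertex Cover in bipartite graphs, which is NP-hard [9].

A second line of work starts from an LP-based $\beta$-approximation for full covers and obtains the factors $2\beta+2$ [17] and $\frac e{e-1}(\beta+1)$ [10]. Like these algorithms, ours completes a cover with sets that the given subroutine did not choose.

Our lower bound uses a gap for independent sets in bipartite graphs. Such gaps were obtained by Bansal and Khot [4] from a strengthened Unique Games Conjecture, and by Manurangsi [23] from the Small Set Expansion Hypothesis (SSEH). To avoid depending on these conjectures, we derive the gap we need from a subexponential reduction, in the spirit of Khot [19]. Related cut problems were recently shown NP-hard to approximate [26, 7]; we do not use those results.

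### 1.2. Our Results and Outline of the Paper

Let $b(\alpha)=\frac12$ for $1\le\alpha\le3\ln2$. For larger $\alpha$, let $b(\alpha)$ be the unique $b\in(0,\frac12)$ with $\alpha b^2=(1-b+b^2)\ln\frac1{1-b}$. Define
$$\rho(\alpha)=\frac{\alpha}{1-b(\alpha)+b(\alpha)^2}.$$

| $\alpha$ | 1 | 2 | 4 | 10 | $\to\infty$ |
|---|---|---|---|---|---|
| $\frac43\alpha$ | 1.33 | 2.67 | 5.33 | 13.33 | $\frac43\alpha$ |
| $\rho(\alpha)$ | 1.33 | 2.67 | 4.87 | 10.95 | $\alpha+1-o(1)$ |

Section 3 gives an algorithm with factor $\rho(\alpha)+\epsilon$. It uses one multiplier per element to find a fractional cover and a random integral cover that meet the same coverage requirements, and then plays one against the other.

Section 4 shows that $\rho(\alpha)$ is optimal for every $\alpha$, unless NP is contained in $\mathrm{SUBEXP}=\bigcap_{\gamma>0}\mathrm{DTIME}(2^{n^\gamma})$. The main difficulty is that the hard instances must admit an efficient LMP algorithm for all penalties, including penalties that give away the hidden optimum.

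Section 5 derives the two consequences stated in the abstract. Appendix A proves the graph gap.

## 2. Lagrangian relaxation

A *covering problem* is a family of set systems with costs $(U,\mathcal S,c)$. Profits and penalties are arbitrary. All data, including $\alpha\ge1$, are rational.

Let $A$ be the element-set incidence matrix, $c_{\max}$ the largest cost, and $\mathrm{OPT}$ the cost of an optimal partial cover. For $C\subseteq\mathcal S$ and $\pi\in\mathbb R_+^U$, let $\pi(C)$ be the weight of the elements covered by $C$.

An $\alpha$-LMP algorithm runs in polynomial time. Its cost plus $\alpha$ times its penalty is at most $\alpha$ times the prize-collecting optimum. Run with penalties $\pi/\alpha$, it returns $C$ with
$$c(C)-\pi(C)\le\alpha\,c(C^*)-\pi(C^*)\qquad\text{for all }C^*\subseteq\mathcal S.\tag{1}$$

We use the functions
$$T(z)=\frac1z\ln\frac1{1-z}=\sum_{k\ge0}\frac{z^k}{k+1},\qquad g(z)=(1-z)T(z)=1-\sum_{k\ge1}\frac{z^k}{k(k+1)}.$$
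Thus $T$ increases and $g$ decreases, with $g(0)=1$ and $g(\frac12)=\ln2$.

On $(0,\frac12]$ both $T(b)/b$ and $1-b+b^2$ decrease, and their product goes from $\infty$ to $3\ln2$. So $b=b(\alpha)$ is well defined. With $\rho=\rho(\alpha)$ we have
$$\rho-\alpha=\rho\,b(1-b),\qquad\text{and}\qquad\rho-\alpha=g(b)\ \text{ if }b<\tfrac12.\tag{2}$$

## 3. Going below the black-box bound

**Theorem 1.** *Consider a covering problem with an $\alpha$-LMP algorithm, and fix $\epsilon>0$. In polynomial time we can find a partial cover of cost at most*

*(a) $(\rho(\alpha)+\epsilon)\mathrm{OPT}+c_{\max}$;*

*(b) $(\rho(\alpha)+\epsilon)\mathrm{OPT}$, if the problem is closed under deleting sets;*

*(c) $(\alpha+1+\epsilon)\mathrm{OPT}$.*

### 3.1. Two solutions with the same coverage

The first step follows the decomposition technique of Carr and Vempala [8].

**Lemma 2.** *Let $\mathcal S'\subseteq\mathcal S$ and $B$ be given, and suppose some partial cover $C^*\subseteq\mathcal S'$ costs less than $B$. In polynomial time we can find a point of*
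$$Q=\{(x,z)\in[0,1]^{\mathcal S'}\times[0,1]^U:\ c\cdot x\le B,\ z\le Ax,\ p\cdot z\ge P\}$$
*and an explicit distribution on collections $C\subseteq\mathcal S$, such that $\mathbb E\,c(C)\le\alpha B$ and each element $i$ is covered with probability at least $z_i$.*

*Proof.* For a family $\mathcal K$ of collections, minimize $\mathbb E\,c(C)$ over points of $Q$ and distributions on $\mathcal K$ meeting the coverage condition. By LP duality the value is
$$\sup_{\pi\ge0}\Big(\min_{C\in\mathcal K}\big(c(C)-\pi(C)\big)+\min_{(x,z)\in Q}\pi\cdot z\Big).$$
Run the ellipsoid method [16] on the system
$$\pi\ge0,\quad\nu+\nu'\ge\alpha B,\quad\nu'\le\pi\cdot z\ \ \forall(x,z)\in Q,\quad\nu\le c(C)-\pi(C)\ \ \forall C.$$
The first three groups of constraints can be separated by linear programming. If they hold, then $\nu'\le\pi(C^*)$, so the collection from (1) satisfies $c(C)-\pi(C)<\alpha B-\nu'\le\nu$.

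Hence we always find a violated constraint, and the method certifies infeasibility after polynomially many steps. Let $\mathcal K$ consist of the collections it met. The linear program for $\mathcal K$ has value at most $\alpha B$. ∎

### 3.2. Merging the solutions

Scale the costs so that $B=1$. For $y\in\mathbb R_+^{\mathcal S}$, let $F(y)$ be the expected profit when each set $j$ is chosen independently with probability $\min(1,y_j)$. We look for a cheap $y$ with $F(y)\ge P$.

The first lemma says that on average a small multiple of $x$ completes $C$, however large $\alpha$ is.

**Lemma 3.** *Let $0\le b\le\frac12$. Let $u=u(C)\ge0$ satisfy $\Pr[u>0]\le1-b$ and $\mathbb E\,u\ge g(b)$. Then some $C$ with $u>0$ has $F(\mathbf 1_C+ux)\ge P$.*

*Proof.* Put $M=\mathbb E\,u$, so $M\ge\ln2$. Let $\mathcal U_i$ be the event that $u>0$ and $C$ misses $i$. We claim that
$$\mathbb E\big[ue^{-uz_i}\mathbf 1_{\mathcal U_i}\big]\le(1-z_i)M.\tag{3}$$
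Write $z=z_i$. The cases $z=0$ and $z=1$ are immediate.

Otherwise, let $\varphi(s)=se^{-sz}$ for $s\le1/z$ and $\varphi(s)=1/(ez)$ for larger $s$. This function is concave and nondecreasing, vanishes at 0, and bounds $se^{-sz}$ from above. The event $\mathcal U_i$ has probability at most $w=1-\max(z,b)$. By Jensen's inequality the left side of (3) is at most $w\varphi(M/w)$. There are three cases.

- If $Mz\le w$, this bound is $Me^{-Mz/w}$. Monotonicity of $T$ and $g$ gives $wT(z)\le g(b)\le M$. Hence $e^{-Mz/w}\le1-z$.
- If $Mz>w$ and $z\le1-1/e$, the bound is $w/(ez)<M/e\le(1-z)M$.
- If $Mz>w$ and $z>1-1/e$, the bound is $w/(ez)\le(1-z)/(e-1)\le(1-z)\ln2$.

This proves (3). Multiplying by $p_i$ and summing gives
$$\mathbb E\Big[u\sum_{i\text{ missed by }C}p_ie^{-uz_i}\Big]\le(p(U)-P)\,\mathbb E\,u,$$
where $p(U)$ is the total profit. So for some $C$ with $u>0$ the inner sum is at most $p(U)-P$. Since $z\le Ax$, that sum bounds the expected profit missed by $\mathbf 1_C+ux$. ∎

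**Lemma 4.** *Let $\rho=\rho(\alpha)$. For some $C,C'$ in the support, one of the following vectors has $c\cdot y\le\rho$ and $F(y)\ge P$:*

1. *$y=\mathbf 1_C$;*
2. *$y=\mathbf 1_C+\frac{P-p(C)}{p(C')-p(C)}\mathbf 1_{C'}$, where $p(C)<P\le p(C')$;*
3. *$y=\mathbf 1_C+(\rho-c(C))x$, where $c(C)<\rho$.*

*Proof.* Suppose the first two kinds fail. Then every feasible collection in the support costs more than $\rho$.

Call $C$ *cheap* if $u=\rho-c(C)$ is positive. A cheap collection has a deficit $d=P-p(C)>0$, and a feasible collection $C'$ has a surplus $s=p(C')-P\ge0$. Let $a$ and $f$ be the probabilities of being cheap and of being feasible. Both are positive, and $a+f\le1$.

Let $\bar u,\bar d$ be averages over cheap collections. Let $\bar s,\bar c$ be the average surplus and cost of feasible ones. Since $\mathbb E\,p(C)\ge P$, we have $f\bar s\ge a\bar d$.

A vector of the second kind always has $F(y)\ge P$. It must therefore be too expensive, which means $u(d+s)<d\,c(C')$. Averaging over $C'$ gives $u<\bar c\,d/(d+\bar s)$. By concavity,
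$$\bar u<\frac{\bar c\,\bar d}{\bar d+\bar s}\le\frac{\bar cf}{a+f}.$$
Using (2) and $\bar c\ge\rho$, we get
$$\rho\,b(1-b)=\rho-\alpha\le a\bar u-f(\bar c-\rho)<\rho\,\frac{af}{a+f}\le\rho\,a(1-a),$$
where $b=b(\alpha)$. This forces $b<\frac12$ and $a<1-b$. Then $\rho-\alpha=g(b)$, and Lemma 3 applies to $u=\max(0,\rho-c(C))$. ∎

*Proof of Theorem 1.* Truncate a candidate $y$ at 1 and apply pipage rounding [1]. That is, buy the sets of cost zero and repeatedly shift cost between two fractional coordinates. The function $F$ is convex along such a shift, so one of the two coordinates can be made integral without decreasing $F$. Round up the last fractional coordinate. The result has profit at least $F(y)$, and costs at most $c\cdot y$ plus the cost of one set that was fractional in $y$.

For (a), assume $\mathrm{OPT}>0$ and take $\mathcal S'=\mathcal S$. Try geometrically spaced values of $B$, one of which satisfies $\mathrm{OPT}<B\le(1+\epsilon)\mathrm{OPT}$. Round all the candidates of Lemma 4, using a rational number slightly above $\rho$ in the third kind. Return the cheapest feasible result.

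For (b) and (c), guess the $\lceil1/\epsilon\rceil$ most expensive sets of an optimal solution and buy them. Set the profits of their elements to zero and reduce $P$ accordingly. Let $\mathcal S'$ contain the sets that cost no more than any guessed set, so each costs at most $\epsilon\,\mathrm{OPT}$.

For (b), delete the other sets and apply (a). For (c), apply Lemma 2 with this $\mathcal S'$, and then Lemma 3 with $b=0$ and $u=\max(0,\alpha+1-c(C))$. Only sets of $\mathcal S'$ are fractional in the resulting vector. Rescaling $\epsilon$ finishes the proof. ∎

## 4. Limitations of all efficient algorithms

**Theorem 5.** *Assume $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$. For every $\alpha\ge1$ there is a covering problem with an $\alpha$-LMP algorithm such that, for all constants $\epsilon>0$ and $k$, no polynomial time algorithm finds partial covers of cost at most $(\rho(\alpha)-\epsilon)\mathrm{OPT}+k\,c_{\max}$.*

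### 4.1. The starting problems

Our graphs have a loop at every vertex, and $\sim$ denotes adjacency. A graph is *$\epsilon$-separable* if it has two vertex sets of density at least $(1-\epsilon)/2$ with no edge between them. It is *$\epsilon$-joined* if there is an edge between any two sets of density at least $\epsilon$.

**Theorem 6.** *For all $\epsilon,\gamma>0$, a deterministic reduction running in time $2^{O(n^\gamma)}$ maps satisfiable 3CNF formulas of size $n$ to $\epsilon$-separable graphs, and unsatisfiable ones to $\epsilon$-joined graphs.*

The proof is in Appendix A. Under SSEH the same gap is NP-hard: take the intersection graph of the hyperedges in the hypergraph bisection instances of [23]. Hence Theorem 5 also holds assuming SSEH and $\mathrm P\ne\mathrm{NP}$.

We need a version of the gap with symmetry.

**Lemma 7.** *For all $q,\epsilon,\epsilon'$, the reduction can be made to output a graph $(V,\sim)$ with an action of the symmetric group $S_q$ on $V$, such that the following hold.*

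- *If the formula is satisfiable, there is a coloring $\theta$ by $[q]$ of an invariant set of density at least $1-\epsilon$. It satisfies $\theta(\sigma v)=\sigma\theta(v)$, and adjacent colored vertices have equal colors.*
- *Otherwise the graph is $\epsilon'$-joined.*

*Proof.* Take the graph of Theorem 6 with parameter $\epsilon_0$. Let $V$ consist of the $dq$-tuples of its vertices, adjacent when they are adjacent in every coordinate. The group permutes $q$ blocks of $d$ coordinates.

In the satisfiable case, a tuple whose entries lie in the two separated sets defines $q$ binary strings of length $d$. If they are distinct, color the tuple by the position of the largest. The uncolored fraction is at most $dq\epsilon_0+q^2((1+\epsilon_0)/2)^d$.

The product of an $\epsilon_1$-joined graph and an $\epsilon_2$-joined graph is $(\epsilon_1+\epsilon_2)$-joined. Indeed, a set of density $\epsilon_1+\epsilon_2$ has at least an $\epsilon_1$ fraction of fibers with density at least $\epsilon_2$. So in the unsatisfiable case our graph is $dq\epsilon_0$-joined. Choose $d$ large and then $\epsilon_0$ small. ∎

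From the same formula we build a Label Cover instance [2, 27]. This is a biregular bipartite graph with sides $X$ and $R$, with label sets $\Sigma_X$ and $\Sigma_R$ and a projection $\Sigma_X\to\Sigma_R$ on each edge. If the formula is satisfiable, some labeling respects all the projections. Otherwise every labeling respects at most a $\delta$ fraction. The constant $\delta>0$ is arbitrary, and the label sets depend only on $\delta$.

### 4.2. The instance

Fix a rational $b\le b(\alpha)$ close to $b(\alpha)$, and in this section put $\rho=\alpha/(1-b+b^2)$. The monotonicity noted in Section 2 gives
$$b\rho\le T(b).\tag{4}$$
Choose, in this order, a small $\epsilon<b$, a large $q$, a small $\delta$, and large integers $D$ and $K$. Apply Lemma 7 with $\epsilon'=\epsilon2^{-q}$. Constants in $O(\epsilon)$ depend only on $\alpha$ and $b$.

As in Mestre's example [24], there are $A$-sets, $B$-sets and $O$-sets, and the optimum hides among the $O$-sets. The $O$-sets use partition systems in the manner of Feige [13], and dummy questions in the manner of Feige and Kilian [14].

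**Gadgets.** A *question* is an element of $(V\times X)^D$, and an *answer* is an element of $([q]\times\Sigma_X)^D$. A *gadget* $G$ is an outcome of the following experiment, and $w(G)$ is its probability.

Choose $v\in V$ and $r\in R$ uniformly. Independently for each *port* $j\in[K]$, choose a uniform position $i_j\in[D]$ and a uniform neighbor $u_j$ of $r$. Let $Q_j$ be a question with $(v,u_j)$ in position $i_j$ and independent uniform entries elsewhere.

Each $Q_j$ is uniformly distributed. An answer to $Q_j$ *proposes* $(s,\lambda)$ at port $j$ if its entry $i_j$ consists of the color $s$ and a label that projects to $\lambda$ along the edge $u_jr$.

Each gadget has an $A$-*cell* and a $B$-*cell* for every pair $(a,\gamma)$ with $a\subseteq[q]$ and $\gamma:\Sigma_R\to[K]$. Under the measure $\mu_A$, each color belongs to $a$ independently with probability $1-b+\epsilon$, and $\gamma$ is uniform. The measure $\mu_B$ is defined in the same way with probability $b+\epsilon$.

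**Elements.** There are two kinds.

- A *mandatory* element has two ends. One is an $A$-cell $(G,a,\gamma)$ with a set $J\subseteq a$. The other is a $B$-cell $(G',a',\gamma')$ with a set $J'\subseteq a'$. Let $v,v'$ be the vertices of the two gadgets. The element exists if some $\sigma\in S_q$ satisfies $\sigma v\sim v'$ and $\sigma(J)\cup J'=[q]$. Its profit is 2.
- An *optional* element is a triple $(G,a,\gamma)$ with $a\subseteq[q]$ and $\gamma:\Sigma_R\to[K]\cup\{*\}$. Its profit is the probability of obtaining it by drawing $G$, drawing a cell from $\mu_B$, and replacing each value of $\gamma$ by $*$ independently with probability $\epsilon$. Its *completions* are the $B$-cells $(G,\bar a,\bar\gamma)$ with $\bar a\supseteq a$ and $\bar\gamma=\gamma$ outside the stars.

The target is the total mandatory profit plus $b$. The optional profit sums to 1, so a partial cover must cover every mandatory element.

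**Sets.** There are three kinds.

- Every set $Z$ of $A$-cells of one gadget gives an $A$-set of cost $(1-b)\rho\,w(G)\mu_A(Z)$. It covers the mandatory elements with an end in $Z$.
- Every set $Z$ of $B$-cells of one gadget gives a $B$-set of cost $\rho\,w(G)\mu_B(Z)$. It covers the mandatory elements with an end in $Z$, and the optional elements all of whose completions lie in $Z$.
- Every question $Q$ and every answer give an $O$-set of cost $\kappa/|V\times X|^D$, where $\kappa=1+\epsilon(2-b)\rho/\alpha$. Suppose a gadget $G$ has $Q_j=Q$ and the answer proposes $(s,\lambda)$ at port $j$. Then the set covers the optional elements $(G,a,\gamma)$ with $s\in a$ and $\gamma(\lambda)=j$. It also covers the mandatory elements having an end $(G,a,\gamma,J)$, on either side, with $s\in J$ and $\gamma(\lambda)=j$.

The instance has size polynomial in $|V|$ and the Label Cover instance. Also $c_{\max}=O(1/|V|)$, which we make negligible by duplicating vertices. Our covering problem consists of all the set systems so obtained, given with this description.

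**Lemma 8.** *This covering problem has an $\alpha$-LMP algorithm.*

*Proof.* What an $O$-set covers through one port is also covered by the $A$-set and the $B$-set of the cells with $s\in a$ and $\gamma(\lambda)=j$. These cells have measures $(1-b+\epsilon)/K$ and $(b+\epsilon)/K$. Summed over gadgets and ports, the replacement costs
$$\frac{(1-b)\rho(1-b+\epsilon)+\rho(b+\epsilon)}{|V\times X|^D}=\frac{\alpha\kappa}{|V\times X|^D}.$$
So (1) holds for a minimizer of $c(C)-\pi(C)$ among collections of $A$-sets and $B$-sets.

Sets on the same side of a gadget may be merged. Such a collection is therefore described by the set $Y$ consisting of the unbought $A$-cells and the bought $B$-cells. Its cost is modular in $Y$. A mandatory element is missed when its $A$-cell is in $Y$ and its $B$-cell is not. An optional element is missed when its completions are not all in $Y$.

Both indicators are submodular in $Y$. The minimizer can thus be found in polynomial time [16]. ∎

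**Lemma 9.** *If the formula is satisfiable, then $\mathrm{OPT}\le1+O(\epsilon)$.*

*Proof.* Buy all cells of the gadgets whose vertex is uncolored, at cost $O(\epsilon)$. Extend $\theta$ arbitrarily to these vertices. For each question, buy the answer given by $\theta$ and a perfect labeling. This costs $\kappa$.

All ports of a gadget now propose the same pair $(\theta(v),\lambda)$. So the optional profit covered is at least $(b+\epsilon)(1-\epsilon)\ge b$.

For a mandatory element between colored vertices we have $\theta(v')=\sigma\theta(v)$. Hence $\theta(v)\in J$ or $\theta(v')\in J'$, and an $O$-set covers the element. ∎

### 4.3. Unsatisfiable formulas

Suppose the formula is unsatisfiable, and fix a partial cover of cost at most $\rho$. Merge the sets on each side of each gadget. Let $y_A$ and $y_B$ be the total measures of the bought cells, with gadgets weighted by $w$. Let $n(Q)$ be the number of answers bought for $Q$, and let $t=\mathbb E\,n(Q)$. The cost is at least
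$$(1-b)\rho\,y_A+\rho\,y_B+t.\tag{5}$$
In particular $t\le\rho$.

From now on only bought answers propose. The *load* of a gadget is the average number of distinct pairs proposed at a port. A gadget is *good* if its load is at most $t+\epsilon$ and no label is proposed at more than $\epsilon K$ ports.

**Lemma 10.** *A random gadget is good with probability $1-O(\epsilon)$.*

*Proof.* Let $L=q|\Sigma_R|$ and $\bar n=\min(n,L)$. The load is at most $\frac1K\sum_j\bar n(Q_j)$, whose mean is at most $t$.

Given $(v,r)$ the terms are independent, which contributes at most $L^2/K$ to the variance. The conditional mean has variance at most
$$\frac1D\sum_i\mathrm{Var}\,\mathbb E[\bar n(Q)\mid\text{entry }i]\le\frac{L^2}D.$$
Chebyshev's inequality gives the condition on the load.

Call a port *long* if $n(Q_j)>L'=\rho/\epsilon^2$. The expected fraction of long ports is at most $\epsilon^2$, so it exceeds $\epsilon/2$ with probability at most $2\epsilon$. Let $\phi_\lambda$ be the fraction of ports that are not long and propose the label $\lambda$. We claim that
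$$\mathbb E\sum_\lambda\phi_\lambda^2\le L'/K+L'^2\delta.$$
The first term accounts for pairs of equal ports.

For distinct ports, fix $v$ and construct a random labeling. To label $u\in X$, plant $(v,u)$ at a random position of a random question, and read the label at that position from a random bought answer. To label $r\in R$, do the same for a random neighbor and project. The expected fraction of respected edges is at least $1/L'^2$ times the expected number of labels shared by two ports that are not long. It is also at most $\delta$, which proves the claim.

For small $\delta$ and large $K$, it follows that $\max_\lambda\phi_\lambda\le\epsilon/2$ with probability at least $1-\epsilon$. ∎

**Lemma 11.** *Either $y_A\ge1-2\epsilon$ or $y_B\ge1-2\epsilon$.*

*Proof.* Say that $s$ is *blocked* at a cell $(G,a,\gamma)$ if, for some $\lambda$, the pair $(s,\lambda)$ is proposed at port $\gamma(\lambda)$. The expected number of blocked colors is at most the expected load, hence at most $\rho$.

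Let $J$ be the set of unblocked colors in $a$. For large $q$, outside measure $\epsilon$, we have $|J|\ge(1-b)q$ for $A$-cells and $|J|\ge bq$ for $B$-cells.

Suppose the lemma fails. By the pigeonhole principle there are $J,J'$ with $|J|+|J'|\ge q$, and sets $S,S'\subseteq V$ of density at least $\epsilon2^{-q}$, with the following property. Each vertex of $S$ has an unbought $A$-cell with unblocked set $J$, and each vertex of $S'$ has an unbought $B$-cell with unblocked set $J'$.

Choose $\sigma$ with $\sigma(J)\cup J'=[q]$. There is an edge between $\sigma S$ and $S'$. It gives a mandatory element that is not covered. ∎

The next lemma is the reason for the completions. It says that $B$-sets cannot be aimed at the elements that the $O$-sets miss.

**Lemma 12.** *In a good gadget with bought $B$-cells $Z$, the uncovered fraction of the optional profit is at least $(1-\mu_B(Z))\,e^{-(b+\epsilon)(t+\epsilon)}$.*

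*Proof.* Draw an optional element $(a,\gamma)$ of the gadget according to profit. Let $\phi_\lambda(a)\le\epsilon$ be the fraction of ports proposing $(s,\lambda)$ for some $s\in a$. Given $a$, the $O$-sets miss the element with probability
$$m(a)=\prod_\lambda\big(1-(1-\epsilon)\phi_\lambda(a)\big)\ge e^{-\sum_\lambda\phi_\lambda(a)}.$$
The function $m$ is decreasing in $a$. The sum in the exponent has mean at most $b+\epsilon$ times the load. So $\mathbb E\,m\ge e^{-(b+\epsilon)(t+\epsilon)}$ by Jensen's inequality.

Condition on $a$ and on the element being missed by the $O$-sets. The values $\gamma(\lambda)$ remain independent. Each equals any given port with probability at most
$$\frac{(1-\epsilon)/K}{1-(1-\epsilon)\phi_\lambda(a)}\le\frac1K.$$
We can therefore fill in the stars at random so that the resulting map $\bar\gamma$ is uniform. It follows that $Z$ covers the element with conditional probability at most
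$$h(a)=\Pr_{\bar\gamma}\big[(\bar a,\bar\gamma)\in Z\text{ for all }\bar a\supseteq a\big].$$
The function $h$ is increasing, and $\mathbb E\,h\le\mu_B(Z)$. By Harris's inequality, two decreasing functions of independent bits have nonnegative covariance. Hence $\mathbb E[m(1-h)]\ge(1-\mu_B(Z))\,\mathbb E\,m$. ∎

*Proof of Theorem 5.* At most $1-b$ of the optional profit is uncovered. Lemmas 10 and 12 therefore give
$$y_B\ge1-(1-b)e^{bt}-O(\epsilon).$$
The function $t+\rho(1-(1-b)e^{bt})$ is concave. It equals $b\rho$ at $t=0$ and $T(b)$ at $t=T(b)$. By (4), we get $t+\rho y_B\ge b\rho-O(\epsilon)$ for $t\le T(b)$. For larger $t$ this follows from (4) directly.

In both cases of Lemma 11, the cost (5) is thus at least $\rho-O(\epsilon)$. Compare this with Lemma 9, and let $\epsilon\to0$ and $b\to b(\alpha)$. An algorithm with a factor below $\rho(\alpha)$ would decide 3SAT in time $2^{O(n^\gamma)}$ for every $\gamma>0$. ∎

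## 5. Applications

**Corollary 13.** *For any covering problem, let $\alpha^*$ be the infimum of its LMP factors. Let $\rho^*$ be the infimum of the polynomial time approximation factors of its partial version. Then $\alpha^*\le\rho^*\le\alpha^*+1$.*

*Proof.* The second inequality is Theorem 1(c).

For the first, take a $\beta$-approximation for the partial version. Use the penalties $\pi$, scaled to integers, as profits. Let $C^*$ be a prize-collecting optimum, and guess $B$ with $c(C^*)\le B\le(1+\epsilon)c(C^*)$.

For every target $P\le\pi(C^*)$ the algorithm returns cost at most $\beta B$. Binary search on $P$ therefore finds $C$ with $c(C)\le\beta B$ and $\pi(C)\ge\pi(C^*)$. Keeping the best result over all guesses gives a $\beta(1+\epsilon)$-LMP algorithm. ∎

Since $\rho(\alpha)-\alpha\to1$, Theorem 5 shows that the additive 1 cannot be lowered unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.

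**Corollary 14.** *Unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$, the approximation threshold of Partial Totally Unimodular Cover is $\frac43$. This holds already for Partial Vertex Cover in bipartite graphs with costs and profits.*

*Proof.* The prize-collecting LP is integral, so $\alpha=1$ and the upper bound of [21] applies.

For the lower bound, take the graph of Theorem 6 and two copies $A$ and $B$ of its vertex set. Spread cost $\frac23$ evenly over $A$ and cost $\frac43$ evenly over $B$. Join copies of adjacent vertices by edges of very large profit. Attach to each vertex of $B$ an edge of unit profit whose other end is prohibitively expensive. Set the target so that all large edges and half of the unit edges must be covered.

If the graph is $\epsilon$-separable, omit the smaller separated set from $B$ and the other from $A$. The remaining vertices form a partial cover of cost at most $1+\epsilon$.

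If the graph is $\epsilon$-joined, a partial cover contains a $1-\epsilon$ fraction of $A$ or of $B$, and in any case half of $B$. It costs at least $\frac43(1-\epsilon)$. ∎

## 6. Concluding remarks and open problems

The factor $\frac43\alpha$ is a true computational barrier up to $\alpha=3\ln2$. Beyond that point it comes from restricting the algorithm.

For $\alpha>1$ our hard problems have prescribed costs, as Mestre's example does, and they are not closed under deleting sets. Many LMP algorithms accept arbitrary costs. Theorem 1 applies to them, but we know it to be tight for such algorithms only at $\alpha=1$. Does the freedom to change costs help when $\alpha>1$? It would also be interesting to find the analogue of $\rho(\alpha)$ for several simultaneous coverage targets.

## Appendix A. Separable and joined graphs

We prove Theorem 6. The notation of this appendix is independent of the main text. Vector spaces are finite and over $\mathbb F_2$, and $\chi_x(w)=(-1)^{x(w)}$.

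We first obtain a minimum distance gap on a tensor space (A.1). We then build random subspaces on which every large Fourier coefficient has a global explanation (A.2). A shifting argument handles functions with no large coefficients (A.3), and these pieces are combined in A.4.

### A.1. A minimum distance gap

**Lemma 15.** *For all $d,\kappa$ there are constants $t$ and $0<\eta\le1/\kappa$ with the following property. Given quadratic equations over $\mathbb F_2$ in $n$ variables, we can construct spaces $E,Y$ of dimension $O(n^{2/d})$ and a distribution $\nu$ on $W=E^{\otimes t}\otimes Y$.*

*A sample has the form $u_1\otimes\dots\otimes u_t\otimes\psi$. The $u_i$ are independent and uniform, and $\psi$ is computed in polynomial time from them and $O(n^{2/d})$ further random bits.*

*If the system is solvable, some nonzero $x\in W^*$ has $\Pr_\nu[x=1]\le\eta$. Otherwise every nonzero $x$ has $\Pr_\nu[x=1]\ge\kappa\eta$.*

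*Proof.* The first part follows [3, 5], and the second is a sum-check [22].

Let $\mathcal X$ be the space of symmetric matrices indexed by $0,\dots,n$ that satisfy $X_{0i}=X_{ii}$ and the linearized equations, with $X_{00}$ in place of 1. It contains a matrix of rank one exactly when the system is solvable.

Let $m=\lceil(n+1)^{1/d}\rceil$, and let $Q\ge20d$ be a fixed power of two. Put $E=\mathbb F_Q^m$ and embed the index set in $[m]^d$. For $w\in E^d$ define $\omega(w)_j=\mathrm{Tr}\prod_i(w_i)_{j_i}$. For every nonzero binary vector $z$, the Schwartz–Zippel lemma gives $0\le\mathbb E(-1)^{z\cdot\omega(w)}\le\frac1{20}$.

Call the probability that a form equals 1 its *weight*. The $2d$-linear form $\omega(w)^\top X\omega(w')$ has positive weight at most $\frac14$ if $X$ has rank one. Its weight is at least $\frac38(\frac{19}{20})^2>\frac13$ if the rank is larger.

Let $\mathcal T$ be the $s$-th tensor power of this space of forms, where $(4/3)^s\ge\kappa$. Its members are $a$-linear, with $a=2ds$. Minimum weight is multiplicative under tensor products. So it is at most $4^{-s}$ in the solvable case and at least $3^{-s}$ otherwise.

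By linear algebra, find a $2a$-linear form $H$ such that $T\in\mathcal T$ exactly when $\sum_eH(u;e)T(e)=0$ for all $u\in E^a$. Here $e$ runs over the $a$-tuples of vectors of a fixed $\mathbb F_2$-basis.

Take $t=3a$ arguments $(u,v,w)$. Our unknowns are $T(w)$ and the entries of square matrices $N_i(u,v_{<i},w_{<i})$ for $i\le a$, each multilinear in its own arguments. Require
$$v_a^\top N_aw_a=H(u;v)T(w),\qquad v_i^\top N_iw_i=\mathrm{tr}\,N_{i+1}\ \ (i<a),\qquad\mathrm{tr}\,N_1=0.\tag{6}$$
The first two groups determine the $N_i$ from $T$. The last equation then says that $T\in\mathcal T$.

Let $Y$ have one coordinate for each unknown $c$, so that $x\in W^*$ is a tuple of $t$-linear forms $x_c$. At each point of $E^t$ impose these linear constraints on their values:

- $x_c=0$ if an argument not used by $c$ has first coordinate 0;
- the values satisfy (6) if all arguments have first coordinate 1.

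Vectors with first coordinate 1 span $E$. So the constraints hold at every point exactly when $x$ is a solution of (6), with each unknown multiplied by the first coordinates of its unused arguments. Each constraint is the vanishing of a polynomial of degree at most $3t$. Any other $x$ therefore violates a constraint on at least a $2^{-3t}$ fraction of the points.

Let $\psi$ be a uniformly random combination of the constraints at the sampled point. With probability $\zeta=2^{-3t-1}$, add the unit vector of the unknown $T$. A solution has $\Pr_\nu[x=1]=\zeta2^{-2a}\,\mathrm{weight}(T)$, and any other $x$ has $\Pr_\nu[x=1]\ge\zeta$. Take $\eta=\zeta2^{-2a}4^{-s}$. ∎

### A.2. Charts

Our subspaces are modeled on the low-rank construction of Golowich [15] and its recursive sparsification in [12].

Put $W_0=G_0=Y$ and $W_i=E\otimes W_{i-1}$. For $i\ge1$, let $G_i$ be the even-weight subspace of $\mathbb F_2^{k_i}$. A *chart* of level $i$ is a random linear map $\Lambda:G_i\to W_i$.

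At level 0 it is the identity. At level $i$, draw a chart $\Lambda'$ of level $i-1$ and independent uniform *nodes* $(u_j,z_j)\in E\times G_{i-1}$ for $j\le k_i$. Set
$$\Lambda(b)=\sum_jb_j\,u_j\otimes\Lambda'(z_j).$$

The term $o(1)$ denotes a quantity that can be made arbitrarily small by choosing $k_i$ large, then $k_{i-1}$ large, and so on. It is uniform in $E$, $Y$ and the functions involved. The words "whp" and "most" mean probability $1-o(1)$, and we use Markov's inequality to pass to conditional probabilities without comment.

The entries of an $\ell$-tuple are its *rows*. For $F:W_i^\ell\to[-1,1]$, let $\hat F_\Lambda$ be the Fourier transform of $F\circ\Lambda$ on $G_i^\ell$.

**Lemma 16.** *Fix $i$, $\ell$ and $\theta>0$.*

*(a) $\mathrm{Var}\,\hat F_\Lambda(0)=o(1)$.*

*(b) For each nonzero $x\in W_i^*$, whp $x\circ\Lambda\ne0$.*

*(c) There is a list $\mathcal L\subseteq(W_i^*)^\ell$ of size at most $5/\theta^2$ such that, whp, every $\xi$ with $|\hat F_\Lambda(\xi)|\ge\theta$ equals $x\circ\Lambda$ for some $x\in\mathcal L$.*

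*Proof.* We use induction on $i$. Level 0 follows from Parseval's identity. Write $k=k_i$.

For (b), induction shows that the bilinear form $x(u\otimes\Lambda'z)$ is whp nonzero. Its values at the nodes are then independent bits with mean in $[\frac14,\frac12]$. Whp they are not all equal, which gives (b).

Now condition on $\Lambda'$. Put $v_j=(u_j\otimes z_j,1)$, an element of $(E\otimes G_{i-1})\oplus\mathbb F_2$. For an $\ell\times k$ binary matrix $B$ with columns $B_j$, let $M(B)=\sum_jB_j\otimes v_j$. For a function $f$ of $\ell$ such rows with $|f|\le1$, define
$$\hat f_v(\xi)=\mathbb E_B\,f(M(B))\chi_\xi(B).$$
Let $f_0$ vanish unless the last coordinate of every row is 0. In that case, let it be $F$ evaluated after applying $\Lambda'$. Then $\hat f_{0,v}(\xi)=2^{-\ell}\hat F_\Lambda(\xi|_{G_i^\ell})$.

**Step 1: concentration.** We claim that for every $f$ and every fixed $\xi$,
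$$\mathrm{Var}_v\,\hat f_v(\xi)\le2^{-\Omega_\ell(k)}.\tag{7}$$
It suffices to bound the covariance of $f(M(B))$ and $f(M(B'))$ for independent $B,B'$. Except with exponentially small probability, for each $\tau\in\mathbb F_2^\ell$ at least $k'=4^{-\ell}k/2$ indices have $(B_j,B'_j)=(\tau,0)$.

Within a class $\{j:B_j=\tau\}$, apply an invertible matrix to the $u_j$ and its inverse transpose to the $z_j$. This preserves $M(B)$. So the Fourier coefficients of $f(M(B))$, as a function of the nodes, are constant on the orbits of these maps.

In a nontrivial orbit, at most a $2^{-k'}$ fraction of the characters are trivial on all nodes with $B'_j=0$. Only such characters occur in $f(M(B'))$. The covariance is thus at most $2^{-k'/2}$ in absolute value, which proves (7).

The conditional mean $\mathbb E[\hat F_\Lambda(0)\mid\Lambda']$ is the average over $\Lambda'$ of a fixed bounded function of $k$ rows. So (7) and induction give (a).

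We also draw a second conclusion. The mean $\mathbb E_v\hat f_v(\xi)$ is invariant under permuting the columns of $\xi$. By Parseval it is at most $k^{-1/2}$ in absolute value when $\xi$ has both zero and nonzero columns. Put $\theta'=2^{-\ell}\theta$. Chebyshev's inequality, (7) and a union bound give a constant $c=c(\ell)>0$ such that
$$\text{whp no }\xi\text{ with between 1 and }ck\text{ nonzero columns has }|\hat f_v(\xi)|\ge\theta'.\tag{8}$$

**Step 2: predicting fresh nodes.** From now on $f=f_0$. Call the last $n$ nodes *fresh* and the others *old*, where $n$ is a large constant. Let $B$ and $\xi$ range over the old columns, and put
$$\varphi_\xi(N)=\mathbb E_B\,f(M(B)+N)\chi_\xi(B).$$
Let $N_1,\dots,N_4$ be formed from the fresh nodes with fixed coefficient matrices that sum to zero. We claim that
$$\mathbb E\sum_\xi\prod_{e=1}^4\varphi_\xi(N_e)=\mathbb E\sum_\xi\varphi_\xi(0)^4+o(1).\tag{9}$$
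The left side is the mean of $\prod_ef(M(B_e)+N_e)$ over matrices with $B_1+\dots+B_4=0$. After averaging over the nodes, this product depends only on the multiset of joint columns. The old columns are uniform in a fixed subspace, and the fresh ones are prescribed elements of it. Changing $n$ columns changes the distribution of the multiset by $o(1)$ in total variation. This proves (9), which is a covering property in the sense of [20].

The choices $(N,N,N,N)$ and $(N,N,0,0)$ give $\mathbb E\sum_\xi(\varphi_\xi(N)^2-\varphi_\xi(0)^2)^2=o(1)$. By Hölder's inequality, (9) remains true with absolute values on the left. So its negative terms contribute only $o(1)$.

Call $\xi$ *heavy* if $|\varphi_\xi(0)|\ge\theta'/2$. The choice $(N,N',N+N',0)$ now shows that whp, for all heavy $\xi$, the sign of $\varphi_\xi(N)/\varphi_\xi(0)$ is multiplicative in the fresh coefficients.

Let $(-1)^{g_{\xi,h}(u,z)}$ be this sign when $N$ has $(u\otimes z,1)$ in row $h$ and zero elsewhere. The function $g_{\xi,h}$ does not depend on the fresh nodes. Whp, for all heavy $\xi$ and all fresh coefficient matrices $B'$,
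$$\varphi_\xi(M(B'))=(-1)^{\sum_{h,j}B'_{hj}\,g_{\xi,h}(u_j,z_j)}\varphi_\xi(0)+o(1).\tag{10}$$
Since $\hat f_v(\xi,\xi')=\mathbb E_{B'}\varphi_\xi(M(B'))\chi_{\xi'}(B')$, the following holds whp. Whenever $|\hat f_v(\xi,\xi')|\ge\theta'$, the part $\xi$ is heavy and $\xi'_{hj}=g_{\xi,h}(u_j,z_j)$ for all fresh $j$.

**Step 3: bilinearity.** We use the linearity test [6]: a map between vector spaces that is additive on most pairs agrees with a linear map on most points.

We have $u\otimes z+u'\otimes z'=(u+u')\otimes z+u'\otimes(z+z')$, and both sides are formed from two uniform nodes. By (10), whp every $g=g_{\xi,h}$ with $\xi$ heavy satisfies
$$g(u,z)+g(u+u',z)=g(u',z')+g(u',z+z')$$
for most quadruples.

The left side omits $z'$ and the right side omits $u$. So both sides mostly equal a function of $(u',z)$. Being a difference of $g$ in either variable, this function is additive in each variable on most inputs.

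Apply the linearity test in the first variable to get a map $G_{i-1}\to E^*$. Distinct linear forms differ on half of $E$, so this map is also additive on most pairs. A second application gives a bilinear form $x_{\xi,h}$. The function $g+x_{\xi,h}$ is mostly unchanged by a random translation of either variable, so it is mostly constant.

**Step 4: a global list.** Fix a row $h$ and a number $n'\le n$. For $u\in E^{n'}$ and $z\in G_{i-1}^{n'}$, let $N(u,z)$ have $\sum_j(u_j\otimes z_j,1)$ in row $h$ and zero elsewhere. Define
$$\Psi(u,z)=\mathbb E_{z'}\sum_\xi\varphi_\xi(0)^2\,\varphi_\xi(N(u,z'))\,\varphi_\xi(N(u,z+z')).$$
The Fourier coefficient of $\Psi(u,\cdot)$ at $\beta$ is
$$\sum_\xi\varphi_\xi(0)^2\big(\mathbb E_z\,\varphi_\xi(N(u,z))\chi_\beta(z)\big)^2.$$
For heavy $\xi$ and most $u$, Steps 2 and 3 show that this is at least $\theta'^4/16-o(1)$ at $\beta=(x_{\xi,h}(u_j,\cdot))_j$.

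For fixed $(u,z)$, the value $\Psi(u,z)$ is the average of a bounded function of $3\ell$ rows formed from the old nodes. By (7), we may replace $\Psi$ by its mean $\bar\Psi$ over the old nodes, with $L_2$ error $o(1)$.

In turn, $\bar\Psi(u,z)$ is the average over $z'$ and the old $z_j$ of a bounded function of $\Lambda'z$, $\Lambda'z'$ and the $\Lambda'z_j$. This function depends on $u$ but not on $\Lambda'$. Induction gives lists $\mathcal L_u\subseteq(W_{i-1}^*)^{n'}$ of size at most $s=O(\theta'^{-8})$, a bound independent of $n'$. Whp, for most $u$, the tuple $\beta$ is the restriction to $\Lambda'$ of a member of $\mathcal L_u$.

First take $n'=1$. For most $u$ we have $x_{\xi,h}(u,\cdot)=X_u\circ\Lambda'$ with $X_u\in\mathcal L_u$. By (b), for most $u,u'$ no nonzero member of $\mathcal L_u+\mathcal L_{u'}+\mathcal L_{u+u'}$ vanishes on $\Lambda'$. So $u\mapsto X_u$ is additive on most pairs, and mostly agrees with a linear map $X:E\to W_{i-1}^*$. By linearity, $X(u)\circ\Lambda'=x_{\xi,h}(u,\cdot)$ for all $u$.

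Next take a constant $n'$ with $2^{n'}>8s^3$. By (b) again, $(X(u_j))_j\in\mathcal L_u$ for most $u\in E^{n'}$.

Fewer than $2s$ linear maps have this property for three quarters of the tuples $u$. Indeed, given $2s$ such maps, the expected number that land in $\mathcal L_u$ would be at least $1.5s$. Two distinct maps give the same tuple with probability at most $2^{-n'}$, so this number is also at most $s+4s^32^{-n'}<1.5s$.

We have obtained, for each row, a list of fewer than $2s$ functionals on $W_i$ that does not depend on the chart.

**Step 5: exact agreement.** A *candidate* chooses, for each row $h$, a functional $X_h$ from its list and a bit $c_h$. It defines the matrix with entries $X_h(u_j\otimes\Lambda'z_j)+c_h$. There are at most $(4s)^\ell$ candidates.

We have shown that whp every $\ell\times k$ matrix $\xi$ with $|\hat f_v(\xi)|\ge\theta'$ agrees with a candidate on the fresh columns. By symmetry the same holds for a random set of $n$ columns. Choose $n$ with $(4s)^\ell(1-c)^n\le\frac12$. Then whp every such $\xi$ differs from some candidate in at most $ck$ columns.

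Apply (8) to $f$ times the character of each candidate. It follows that $\xi$ equals a candidate. On even-weight vectors the bits $c_h$ disappear, which proves (c) with a list of bounded size.

Finally, by (a) applied to $F\chi_x$, we may discard every $x$ with $|\mathbb E\hat F_\Lambda(x\circ\Lambda)|<\theta/2$. By (a), (b) and Parseval's identity, at most $5/\theta^2$ remain. ∎

### A.3. Shifting many rows by one vector

For $A\subseteq[\ell]$, let $M+l_A$ be the result of adding the vector $l$ to the rows of $M$ indexed by $A$. For $\Phi:G^\ell\to\mathbb R$ and $\beta\in G^*$, put
$$w_i(\beta)=\sum_{\xi:\,\xi_i=\beta}\hat\Phi(\xi)^2.$$

**Lemma 17.** *Fix $v,\Gamma>0$. For every sufficiently small $\delta$ and then every sufficiently large $\ell$, there is $\theta>0$ such that the following holds for every space $G$.*

*Let $\Phi:G^\ell\to[0,1]$ change by at most $\ell^{-1/2}$ when one row changes. Suppose that $\mathrm{Var}\,\Phi\ge v$, and that $w_i(\beta)\le\theta$ for all $i$ and all $\beta\ne0$. If $A$ contains each row independently with probability $\delta$, then*
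$$\mathbb E_{A,M}\big[\Phi(M)-\min_l\Phi(M+l_A)\big]\ge\Gamma\sqrt\delta.$$

*Proof.* Let $|\xi|$ be the number of nonzero rows of $\xi$. The bounded differences give $\sum|\xi|\hat\Phi(\xi)^2\le1$.

Obtain $\Psi$ from $\Phi$ by resampling each row with probability $\frac12$ and averaging. It is an average of translates of $\Phi$. So it has the same mean, obeys the same bound on differences, and has an expected minimum at least as large. It suffices to prove the inequality for $\Psi$.

Fix $A$ and the rows outside $A$. The orthogonal decomposition in the remaining rows $y_i$ is
$$\Psi=g_0+\sum_{i\in A}g_i(y_i)+\mathrm{Err},$$
where each $g_i$ has mean zero and $|g_i|\le\ell^{-1/2}$. Put $\sigma^2=\sum_i\|g_i\|_2^2\le|A|/\ell$. Averaging over $A$ and the fixed rows, for $\delta\le\frac12$,
$$\mathbb E\,\mathrm{Err}^2\le\delta^2\sum_\xi|\xi|^24^{-|\xi|}\hat\Phi(\xi)^2\le\delta^2,\qquad\mathbb E\,\sigma^2\ge\delta\sum_{\xi\ne0}8^{-|\xi|}\hat\Phi(\xi)^2\ge\delta\,\tfrac v2\,8^{-2/v}.$$
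The probability that $|A|>2\delta\ell$ tends to zero. So $\mathbb E\,\sigma\ge c(v)\sqrt\delta$ for large $\ell$, with $c(v)>0$.

Let $\Omega(\beta)=\sum_{i\in A}\hat g_i(\beta)^2$, viewed as a function of the rows outside $A$. It has mean at most $\ell\theta$, and $\sum_\beta\Omega(\beta)\le1$. Its square root is the norm of an orthogonal projection of the restricted $\Psi$, so it has differences at most $\ell^{-1/2}$.

Hence $S_\beta^+=\{\Omega(\beta)\ge1/\ell\}$ contains every point within one row of $S_\beta=\{\Omega(\beta)\ge4/\ell\}$. The Loomis–Whitney inequality says that in an $n$-fold product, $\mu(S)^{n-1}$ is at most the product of the measures of the $n$ projections that omit one coordinate. It gives $\mu(S_\beta)\le\mu(S_\beta^+)^{1+1/\ell}$.

Since $\mu(S_\beta^+)\le\ell^2\theta$ and $\sum_\beta\mu(S_\beta^+)\le\ell$, we get
$$\Pr\big[\max_\beta\Omega(\beta)\ge4/\ell\big]\le\ell(\ell^2\theta)^{1/\ell}.$$
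For small $\theta$ this is at most $1/\ell$. So $\mathbb E\sum_\beta\Omega(\beta)^2\to0$ as $\ell\to\infty$.

Draw independent uniform $l_1,\dots,l_D$, and let $X_j=\sum_{i\in A}g_i(y_i+l_j)$. Over the choice of the $y_i$, the vector $X$ is a sum of independent vectors with entries at most $\ell^{-1/2}$. Its variances are $\sigma^2$. Its covariances are $\sum_\beta\Omega(\beta)\chi_\beta(l_j+l_{j'})$, and their mean square is $\mathbb E\sum_\beta\Omega(\beta)^2$.

Let $m_D$ be the expected maximum of $D$ independent standard Gaussians. By the multivariate central limit theorem, $\mathbb E\min_jX_j+m_D\,\mathbb E\,\sigma\to0$ as $\ell\to\infty$, uniformly in $\Phi$ and $G$. The term $\mathrm{Err}$ changes the expected minimum by at most $\sqrt D\,\delta$.

Choose $D$ with $c(v)m_D\ge2\Gamma$, then $\delta$ small, then $\ell$ large. ∎

### A.4. The graph

Convert the formula to quadratic equations, and choose $d$ large in terms of $\gamma$. Set
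$$\tau=\epsilon/10,\qquad v=\epsilon\tau^2/18,\qquad\Gamma=15/(\epsilon\tau).$$
Take a small dyadic $\delta$ and $r=\lceil4/(\epsilon\Gamma\sqrt\delta)\rceil$. Take a large $\ell$, with $\theta$ from Lemma 17, and put $R=\lceil160\,\theta^{-5/2}\rceil$.

Apply Lemma 15 with $\kappa$ large in terms of these constants, and put $N=\lfloor\epsilon/(10R\eta)\rfloor$. The constants $k_t,\dots,k_1$ are chosen last.

**Coupled charts.** Draw a chart $\Lambda$ of level $t$. At each level $i\ge2$, consider the matrix with rows $z_1,\dots,z_{k_i}$. Whp every unit vector occurs among its columns. The first occurrence of the $j$-th unit vector identifies a node of level $i-1$ that is used only by node $j$. So each top node has a private path down to level 1.

Add $\psi$ to the vector $z\in Y$ at the end of the path of node $j$, where $\psi$ is sampled as in Lemma 15 from the vectors $u$ on the path. This preserves the distribution of the chart. It adds $b_jn_j$ to $\Lambda(b)$, and the $n_j$ are independent samples from $\nu$.

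Fix disjoint groups $J_1,\dots,J_R$ of $N$ top nodes. Let $\Lambda_h$ be the chart modified on the paths of $J_h$. If the paths do not exist, make no modification.

**Vertices and edges.** A vertex is an outcome of the random bits that produce:

- the charts $\Lambda_1,\dots,\Lambda_R$;
- a uniform $B\in G_t^\ell$;
- independent sets $A_1,\dots,A_r$, distributed as in Lemma 17.

Its *reach* consists of the points of $W^\ell$ that differ in fewer than $\tau\sqrt\ell$ rows from some
$$\Lambda_h(B)+(l_1)_{A_1}+\dots+(l_r)_{A_r},\qquad h\le R,\quad l_j\in W.$$
Two vertices are adjacent if their reaches meet. There are $2^{O(n^{2/d})}$ vertices, and adjacency is decided by a constant number of linear systems.

**Satisfiable formulas.** Take $x$ from Lemma 15. With probability at least $1-\epsilon/10-o(1)$, all the $x\circ\Lambda_h$ equal one nonzero functional. The rows of $B$ then receive independent uniform signs $s_i$.

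Let the *score* of $(y_1,\dots,y_\ell)$ be $\sum_i\chi_x(y_i)$. On the reach, the score differs from $\sum_is_i$ by at most
$$2\tau\sqrt\ell+2\max_I\Big|\sum_{i\in I}s_i\Big|,$$
where $I$ ranges over the $2^r$ symmetric differences of the sets $A_j$.

For large $\ell$, the union of the $A_j$ has size at most $2r\delta\ell$ with probability close to 1. Also $r^2\delta\le\tau^2/9$. By Hoeffding's inequality, the maximum then exceeds $\tau\sqrt\ell$ with probability at most $2^{r+1}e^{-2r}$, which is negligible for small $\delta$. Finally, $\Pr[|\sum_is_i|\le4\tau\sqrt\ell]\le4\tau$ for large $\ell$.

So at least a $(1-\epsilon)/2$ fraction of the vertices have positive score on their whole reach. The same holds for negative score. The graph is $\epsilon$-separable.

**Unsatisfiable formulas.** Suppose two vertex sets of density at least $\epsilon$ have no edge between them. The unions of their reaches are disjoint. So some $S\subseteq W^\ell$ with $\Pr[\Lambda(B)\in S]\ge\frac12$ is avoided by the reaches of an $\epsilon$ fraction of the vertices.

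With distances measured in rows, define
$$\Phi_0(M)=\min\Big(\tau,\frac{\mathrm{dist}(M,S)}{\sqrt\ell}\Big),\qquad\Phi_j(M)=\min_{l\in W}\Phi_{j-1}(M+l_{A_j}),\qquad P_j(B)=\frac1R\sum_h\Phi_j(\Lambda_h(B)).$$
All these functions have differences at most $\ell^{-1/2}$. The functions $\Phi_j$ do not depend on the charts. We check the other hypotheses of Lemma 17 for $P_j$.

A vertex whose reach avoids $S$ has $P_j(B)=\tau$ for every $j$. So with probability at least $\epsilon/2$ over the charts and $A_1,\dots,A_j$, we have $P_j=\tau$ on at least an $\epsilon/2$ fraction of the $B$. By Lemma 16(a), whp $S$ has density at least $\frac13$ in each chart, and then $\mathbb E_BP_j\le2\tau/3$. When both events hold, $\mathrm{Var}\,P_j\ge v$.

Next, $w_i(\beta)$ for the function $\Phi_j\circ\Lambda_h$ is the Fourier coefficient at $(\beta,0,\dots,0)$ of
$$(l,M)\mapsto\Phi_j(M)\,\Phi_j(M+l_{\{i\}})$$
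on the chart $\Lambda_h$. By Lemma 16(c), whp it is below $\theta/4$ unless $\beta=x\circ\Lambda_h$, with $x$ in a list of size at most $80/\theta^2$ that is independent of the charts.

Fix a nonzero $x$. Except with probability $Re^{-\kappa\eta N}+o(1)$, each group $J_h$ contains a node $j'$ with $x(n_{j'})=1$. In that case the $R$ functionals $x\circ\Lambda_h$ are distinct. Since $\eta N\ge\epsilon/(20R)$, for large $\kappa$ this holds for all nonzero members of all $\ell$ lists with probability at least $1-\epsilon/10$.

A nonzero $\beta$ is then exceptional for at most $80/\theta^2$ charts. Since $\sqrt{w_i(\beta)}$ is a seminorm of the function, its value for $P_j$ is at most
$$\frac{\sqrt\theta}2+\frac{80}{\theta^2R}\le\sqrt\theta.$$

So Lemma 17 applies to $P_j$ with probability at least $\epsilon/3$. Moreover, $P_{j+1}(B)\le\min_lP_j(B+l_{A_{j+1}})$ always holds. Hence
$$\mathbb E\,P_{j+1}\le\mathbb E\,P_j-\epsilon\Gamma\sqrt\delta/3.$$
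After $r$ steps the mean would be negative, which is impossible. The graph is therefore $\epsilon$-joined, and Theorem 6 follows. ∎
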